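\documentclass[12pt]{amsart}
\title{Linear forms and small sumsets for functions on $\mathbb{F}_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, amsfonts, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\epsilon}
\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\ol{\overline}
\def\wh{\widehat}
\def\sp#1{\langle #1\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gowers and Wolf that averages over a square-independent system of linear forms on $\F_p^n$ are controlled by the $U^2$ norm. The proof gives a polynomial bound in place of their doubly exponential one, and needs no assumption about Cauchy-Schwarz complexity.

A polynomial bound was first obtained by Manners, by means of an elaborate calculus of Cauchy-Schwarz steps. We use neither that calculus nor the $U^3$ inverse theorem. Instead, an elementary sumset estimate lets us carry out the necessary linear algebra directly on the large Fourier coefficients of derivatives. The argument is self-contained.
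\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GW1}, Gowers and Wolf investigated when the number of occurrences of a linear pattern in a subset of $G=\F_p^n$ can be predicted from ordinary Fourier uniformity. Given linear forms $L_i(x)=\sum_{u=1}^d c_{iu}x_u$, $i=1,\dots,m$, with coefficients in $\F_p$, the quantity to be understood is
\[
\Lambda(f_1,\dots,f_m)=\E_{x\in G^d}\prod_{i=1}^m f_i(L_i(x)).
\]
We call the system \emph{square independent} if the $m$ matrices $(c_{iu}c_{iv})_{u,v}$ are linearly independent over $\F_p$. This holds whenever the functions $L_i^2$ are linearly independent, and for odd $p$ the two conditions are the same. The main theorem of \cite{GW2}, which improved a tower-type bound from \cite{GW1}, reads as follows.

\begin{theorem}\label{gw}
Let $L_1,\dots,L_m$ be square independent and of Cauchy-Schwarz complexity at most 2, and let $\eps>0$. If $f:\F_p^n\to[-1,1]$ satisfies
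\[
\|f\|_{U^2}\leq\exp(-\exp(c_{m,p}\eps^{-(4C_p)^m})),
\]
then $|\Lambda(f,\dots,f)|\leq\eps$. Here $c_{m,p}$ depends only on $m$ and $p$, and $C_p>0$ is the constant in the $U^3$ inverse theorem.
\end{theorem}

Cauchy-Schwarz complexity will play no part below, because we shall prove the following stronger statement. Throughout, a function is \emph{bounded} if its modulus is at most 1 everywhere.

\begin{theorem}\label{main}
For every $m$ and $p$ there is $\kappa=\kappa(m,p)\in(0,1]$ such that, for every square-independent system of $m$ forms and all bounded $f_1,\dots,f_m:\F_p^n\to\C$,
\[
|\Lambda(f_1,\dots,f_m)|\leq 2\min_i\|f_i\|_{U^2}^{\kappa}.
\]
\end{theorem}

To deduce Theorem \ref{gw} we may assume that $\eps\leq1$. By Theorem \ref{main} it is enough to have $\|f\|_{U^2}\leq\exp(-\kappa^{-1}\log(2/\eps))$. Since $\log(2/\eps)\leq(1+b^{-1})\eps^{-b}$ for every $b>0$, we may take $c_{m,p}=\kappa^{-1}(1+b^{-1})$ with $b=(4C_p)^m$.

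There have been two approaches to results of this kind. The first, followed in \cite{GW1,GW2} and in the generalizations \cite{GW3,HL,HHL}, uses an inverse theorem to decompose the functions into polynomially structured pieces, and then studies the ranks of the polynomials that appear. The $U^3$ inverse theorem of Green and Tao \cite{GT} is now known with polynomial bounds, but this rests on the proof of Marton's conjecture \cite{GGMT}. The second approach is due to Manners, who proved Theorem \ref{main} for six forms in three variables in \cite{M1}, and then in general, together with its higher-degree analogues, in \cite{M2}. He uses nothing but the Cauchy-Schwarz inequality, at the price of building several layers of machinery to make that inequality simulate computations in multilinear algebra.

Thus, what we offer is a new proof rather than a new statement. The closest earlier work is \cite{M2}, and we share its overall plan: replace the functions by structured ones using dual functions, and then show by linear algebra that the quadratic part of the structure is trivial. The replacement device is what Manners calls \emph{stashing}; it is related to the degree-lowering arguments of Peluse \cite{Pe} and Peluse and Prendiville \cite{PP}, and to the use of the Hahn-Banach theorem in \cite{GW2}.

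Two observations make the present proof short. The first is that the linear algebra does not require linear maps. It works just as well for maps whose graphs have small iterated sumsets, where it reduces to exhibiting one injection (Lemma \ref{fewvalues}), and such maps are already supplied by the opening steps of Gowers's argument for progressions of length four \cite{Go}. Consequently we need no Freiman-type theorem, no decomposition theorem and no notion of rank. The second is that induction on $m$ provides the control by the $U^3$ norm that is needed to get started.

\section{A cheap substitute for the inverse theorem}\label{weak}

Let us fix some notation. We write $N=|G|$, $\omega=e^{2\pi i/p}$, $\sp{f,g}=\E_yf(y)\ol{g(y)}$, $\hat f(\xi)=\E_yf(y)\omega^{-\xi\cdot y}$ and $\Delta_af(y)=f(y+a)\ol{f(y)}$. The uniformity norms are given by
\[
\|f\|_{U^2}^4=\E_s|\E_y\Delta_sf(y)|^2=\sum_\xi|\hat f(\xi)|^4,
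\qquad
\|f\|_{U^3}^8=\E_a\|\Delta_af\|_{U^2}^4.
\]
We set $k=pm$, and write $k\Gamma$ for the $k$-fold sumset $\Gamma+\dots+\Gamma$. The following functions will take the place of quadratic phases.

\begin{definition}\label{structured}
Let $K\geq1$ and $A\subset G$. A map $\phi:A\to G$ is \emph{$K$-nearly linear} if $|A|\geq N/K$ and its graph $\Gamma\subset G^2$ satisfies $|k\Gamma|\leq KN$. A function $F:G\to\C$ is \emph{$K$-structured} if
\[
F(y)=\E_{a\in G}\,\lambda(a)g(y+a)\omega^{-\phi(a)\cdot y},
\]
where $\phi:A\to G$ is $K$-nearly linear, $\lambda$ and $g$ are bounded, and $\lambda$ vanishes outside $A$ (so that only the terms with $a\in A$ contribute).
\end{definition}

Structured functions are bounded. As an example, if $q$ is a quadratic form then $\omega^q$ is 1-structured: take $g=\omega^q$, $\lambda=\omega^{-q}$ and $\phi(a)\cdot y=q(y+a)-q(y)-q(a)$.

Our aim in this section is to show that a function with large $U^3$ norm correlates with a structured function. This is essentially the first stage of the arguments in \cite{Go} and \cite[Section 5]{GT}, and we claim no novelty for it.

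For a finite subset $X$ of an abelian group, let $r_X(w)$ be the number of pairs $(x,y)\in X^2$ with $x-y=w$, and let $E(X)=\sum_wr_X(w)^2$. The next lemma is an immediate consequence of the Balog-Szemer\'edi-Gowers theorem and Pl\"unnecke's inequality, but it is quick to prove directly. We combine Gowers's dependent random choice \cite{Go}, applied to the sets $B\cap(B+w)$ as in \cite{Sch}, with a telescoping count of Tao \cite[Proposition 4.5]{Tao}.

\begin{lemma}\label{sumset}
Let $0<\alpha\leq1$ and let $B\subset G^2$ be a set with $\alpha N\leq|B|\leq N$ such that $E(X)\geq\alpha|X|^4/N$ for every $X\subset B$. Then there is $\Gamma\subset B$ with $|\Gamma|\geq N/K$ and $|k\Gamma|\leq KN$, where $K=(2/\alpha)^{C}$ and $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Put $\beta=\alpha^5/2$, $\gamma=\alpha\beta^4/2$ and $\theta=\beta\gamma^2/(2k)$. Let $U=\{w:r_B(w)\geq\theta N\}$, so that $|U|\leq N/\theta$, and call a pair $(x,y)\in B^2$ \emph{bad} if $x-y\notin U$.

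We first find a large set with few bad pairs. Let $X_w=B\cap(B+w)$, which has size $r_B(w)$, and let $b_w$ be the number of bad pairs in $X_w^2$. A pair $(x,y)\in B^2$ lies in $X_w^2$ for exactly $r_B(x-y)$ values of $w$, so $\sum_wb_w<\theta N^3$. As $\sum_w|X_w|\leq N^2$, we have
\[
\sum_w|X_w|^2=E(B)\geq2\beta N^3>\sum_w\bigl(\beta N|X_w|+\beta b_w/\theta\bigr).
\]
For some $w$ the term on the left exceeds the term on the right. Then $X=X_w$ has size at least $\beta N$ and contains at most $\theta N^2/\beta$ bad pairs.

By hypothesis $E(X)\geq2\gamma N^3$. Let $S=\{s:r_X(s)\geq\gamma N\}$. The elements outside $S$ contribute at most $\gamma N^3$ to $E(X)$, and $r_X\leq N$, so $\sum_{s\in S}r_X(s)\geq\gamma N^2$. Hence there is $y\in X$ for which $\Gamma=X\cap(y+S)$ has size at least $\gamma N$.

Since $|k\Gamma|\leq|kS|$, it remains to bound $|kS|$. Given $z\in kS$, fix $s_1,\dots,s_k\in S$ with sum $z$, and choose pairs $(x_j,y_j)\in X^2$ with $x_j-y_j=s_j$ uniformly and independently at random. Each pair $(x_{j+1},y_j)$ is bad with probability at most $(\theta N^2/\beta)/(\gamma N)^2=1/(2k)$, so there are at least $(\gamma N)^k/2$ choices for which none of them is bad. For each such choice,
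\[
z=x_1+(x_2-y_1)+\dots+(x_k-y_{k-1})-y_k
\]
is a representation of $z$ as an element of $B+(k-1)U-B$. These representations are distinct, because $x_1,y_1,x_2,y_2,\dots$ can be recovered from them in turn. Therefore $|kS|(\gamma N)^k/2\leq N^2(N/\theta)^{k-1}$, which gives $|kS|\leq2\gamma^{-k}\theta^{1-k}N$.
\end{proof}

\begin{proposition}\label{weakinverse}
Let $g:G\to\C$ be bounded, with $\|g\|_{U^3}\geq\delta>0$. Then there is a $K$-structured function $F$ with $|\sp{F,g}|\geq1/K$, where $K=(2/\delta)^C$ and $C$ depends only on $k$.
\end{proposition}

\begin{proof}
For $z=(a,\xi)\in G^2$, let $g_z(y)=g(y+a)\omega^{-\xi\cdot y}$ and $P(z)=|\wh{\Delta_ag}(\xi)|$. Then $|\sp{g_z,g}|=P(z)$, and more generally $|\sp{g_z,g_{z'}}|=P(z-z')$. Choose $\lambda_z$ of modulus 1 with $\sp{\lambda_zg_z,g}=P(z)$.

By Parseval's identity, $\sum_\xi P(a,\xi)^2\leq1$ for every $a$, so
\[
\delta^8\leq\E_a\sum_\xi P(a,\xi)^4\leq\E_a\max_\xi P(a,\xi)^2.
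\]
Hence there is a set $B\subset G^2$ of size at least $\delta^8N/2$, with at most one point above each $a\in G$, on which $P\geq\eta$, where $\eta=\delta^4/2$. For any $X\subset B$, two applications of the Cauchy-Schwarz inequality give
\[
\eta^2|X|^2\leq\Bigl|\Bigl\langle\sum_{z\in X}\lambda_zg_z,g\Bigr\rangle\Bigr|^2
\leq\Bigl\|\sum_{z\in X}\lambda_zg_z\Bigr\|_2^2
\leq\sum_wr_X(w)P(w)\leq E(X)^{1/2}N^{1/2}.
\]
Thus Lemma \ref{sumset} applies with $\alpha=\eta^4$. The set $\Gamma\subset B$ that it provides is the graph of a $K_0$-nearly linear map, where $K_0$ is a power of $2/\alpha$ with exponent depending only on $k$. The function $F=N^{-1}\sum_{z\in\Gamma}\lambda_zg_z$ is $K_0$-structured and $\sp{F,g}\geq\eta/K_0$, as required.
\end{proof}

\section{Linear relations between nearly linear maps}

From now on we shall assume, whenever $m\geq2$, that
\begin{equation}\label{normal}
L_1(x)=x_1\qquad\text{and}\qquad d\leq m.
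\end{equation}
This costs nothing: choose a basis for the span of the forms that begins with $L_1$, and take its members as the variables. Neither $\Lambda$ nor square independence is affected.

We use square independence through the following lemma, which is in the spirit of \cite[Corollary 6.4]{GW2}.

\begin{lemma}\label{linalg}
Let $L_1,\dots,L_m$ be square independent and let $2\leq j\leq m$. Then there are $w_2,\dots,w_d\in\F_p^d$ such that $\sum_{u=2}^dc_{iu}L_i(w_u)=1_{i=j}$ for every $i$.
\end{lemma}

\begin{proof}
By linear independence there is a matrix $(w_{uv})$ with $\sum_{u,v}w_{uv}c_{iu}c_{iv}=1_{i=j}$ for every $i$. Since $c_{iu}c_{iv}$ is symmetric in $u$ and $v$, we may take this matrix to be lower triangular. The case $i=1$ says that $w_{11}=0$, so the whole first row vanishes. Let $w_u$ be the $u$th row.
\end{proof}

To see how this will be used, suppose that $\phi_2,\dots,\phi_m$ are linear maps from $G$ to $G$ such that $\sum_{i\geq2}c_{iu}\phi_i(L_i(h))=0$ for every $h\in G^d$ and every $u\geq2$. For $t\in G$, write $tw_u=(w_{u1}t,\dots,w_{ud}t)\in G^d$. If we substitute $h=tw_u$ into the $u$th relation and add up the results, we find that $\phi_j(t)=0$. The next lemma, which is the heart of the paper, makes the same substitution when the maps are only nearly linear and the relations hold only for a dense set of $h$.

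\begin{lemma}\label{fewvalues}
Let $L_1,\dots,L_m$ be square independent. For $2\leq i\leq m$, let $\phi_i:A_i\to G$ be $K$-nearly linear and let $a_i\in G$. Let $H\subset G^d$ have density $\rho>0$. Suppose that $a_i+L_i(h)\in A_i$ for all $h\in H$ and $i\geq2$, and that for each $u\geq2$ the sum
\begin{equation}\label{relation}
\sum_{i=2}^mc_{iu}\phi_i(a_i+L_i(h))
\end{equation}
is constant on $H$. Then each $\phi_j$ takes at most $(K^2/\rho)^m$ values.
\end{lemma}

\begin{proof}
Fix $j$ and take $w_2,\dots,w_d$ from Lemma \ref{linalg}. If $h^{(2)},\dots,h^{(d)}\in G^d$ are chosen uniformly and independently at random, then each $t\in G$ belongs to
\[
T=\{t\in G:h^{(u)}+tw_u\in H\text{ for all }u\geq2\}
\]
with probability $\rho^{d-1}$. Fix a choice for which $|T|\geq\rho^{d-1}N$.

Let $\Gamma_i$ be the graph of $\phi_i$, and for $h\in H$ let $\pi_i(h)$ be the point of $\Gamma_i$ with first coordinate $a_i+L_i(h)$. For $t\in T$ and $i\geq2$, put
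\[
z_i(t)=\sum_{u=2}^dc_{iu}\pi_i(h^{(u)}+tw_u)\in G^2.
\]
These points have three properties.
\begin{itemize}
\item[(i)] The first coordinate of $z_i(t)$ is $1_{i=j}t$ plus a constant, by the choice of the $w_u$.
\item[(ii)] The second coordinate of $\sum_{i\geq2}z_i(t)$ is constant, because each sum \eqref{relation} is constant on $H$.
\item[(iii)] As $t$ varies, the sets $\Gamma_i+z_i(t)$ stay inside one set of size at most $KN$. Indeed, regarding the $c_{iu}$ as integers between $0$ and $p-1$, they lie in $l\Gamma_i$ for $l=1+\sum_{u\geq2}c_{iu}\leq k$, and $|l\Gamma_i|\leq|k\Gamma_i|$.
\end{itemize}

Let $Y_j\subset\Gamma_j$ consist of one point for each value taken by $\phi_j$, and let $Y_i=\Gamma_i$ for $i\neq j$. We claim that the map
\[
(t,y_2,\dots,y_m)\mapsto(y_2+z_2(t),\dots,y_m+z_m(t))
\]
is injective on $T\times Y_2\times\dots\times Y_m$. For $i\neq j$, property (i) shows that the image determines the first coordinate of $y_i$, and hence $y_i$ itself. By (ii), it then determines the second coordinate of $y_j$, and hence $y_j$. Finally, it determines $z_j(t)$, and so $t$, by (i) again.

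It now follows from (iii) that
\[
\rho^{d-1}N\cdot|Y_j|\cdot(N/K)^{m-2}\leq(KN)^{m-1},
\]
and therefore $|Y_j|\leq K^{2m-3}\rho^{1-d}\leq(K^2/\rho)^m$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat the case where all the functions but one are structured. One application of the Cauchy-Schwarz inequality produces relations of the kind just considered.

\begin{proposition}\label{structuredcase}
Let $L_1,\dots,L_m$ be square independent, let $f$ be bounded and let $F_2,\dots,F_m$ be $K$-structured. If $|\Lambda(f,F_2,\dots,F_m)|\geq\delta>0$, then $\|f\|_{U^2}\geq(\delta/K)^{m^2}$.
\end{proposition}

\begin{proof}
Let $F_i$ be given by $A_i$, $\phi_i$, $\lambda_i$ and $g_i$ as in Definition \ref{structured}. For $a=(a_2,\dots,a_m)\in G^{m-1}$, write $\lambda(a)=\prod_i\lambda_i(a_i)$, $g(a)=\prod_ig_i(a_i)$ and $\phi(a)=(\phi_i(a_i))_i$. Also write $A=\prod_iA_i$ and $Lx=(L_2(x),\dots,L_m(x))$. Expanding the $F_i$ and substituting $y=Lx+a$, we obtain
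\[
\Lambda(f,F_2,\dots,F_m)=\E_{y\in G^{m-1}}\,g(y)\,\E_{x\in G^d}\,f(x_1)\lambda(y-Lx)\omega^{-\phi(y-Lx)\cdot Lx}.
\]
Apply the Cauchy-Schwarz inequality in $y$ to remove $g$. If we call the two copies of the inner variable $x+h$ and $x$, and put $a=y-L(x+h)$, the result is
\[
\delta^2\leq\E_{a,h}\,\lambda(a)\ol{\lambda(a+Lh)}\,\omega^{-\phi(a)\cdot Lh}\,
\E_x\,\Delta_{h_1}f(x_1)\,\omega^{-(\phi(a)-\phi(a+Lh))\cdot Lx}.
\]
So we can fix $a\in A$ such that
\[
\delta^2\leq\E_h1_A(a+Lh)\Bigl|\E_x\,\Delta_{h_1}f(x_1)\,\omega^{-\sum_u\xi_u(h)\cdot x_u}\Bigr|,
\]
where $\xi_u(h)=\sum_{i\geq2}c_{iu}\bigl(\phi_i(a_i)-\phi_i(a_i+L_i(h))\bigr)$. The inner average is zero unless $\xi_u(h)=0$ for every $u\geq2$. Let $H$ be the set of $h$ for which $a+Lh\in A$ and these equations hold. Then
\begin{equation}\label{onH}
\delta^2\leq\E_h1_H(h)\bigl|\wh{\Delta_{h_1}f}(\xi_1(h))\bigr|.
\end{equation}

In particular $H$ has density at least $\delta^2$, so by Lemma \ref{fewvalues} each $\phi_i$ takes at most $(K/\delta)^{2m}$ values. Hence $\xi_1$ takes at most $(K/\delta)^{2m(m-1)}$ values on $H$. On the other hand, for any fixed $\xi\in G$,
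\[
\E_t\bigl|\wh{\Delta_tf}(\xi)\bigr|^2
=\E_{s,t,y}\,\Delta_sf(y+t)\ol{\Delta_sf(y)}\,\omega^{-\xi\cdot s}
=\E_s\,\omega^{-\xi\cdot s}|\E_y\Delta_sf(y)|^2\leq\|f\|_{U^2}^4,
\]
so each value of $\xi_1$ contributes at most $\|f\|_{U^2}^2$ to \eqref{onH}. Thus $\delta^2\leq(K/\delta)^{2m(m-1)}\|f\|_{U^2}^2$, and the result follows.
\end{proof}

All that is left is to exchange the given functions, one at a time, for structured ones.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $m$. The case $m=1$ is the inequality $|\E_yf(y)|\leq\|f\|_{U^2}$. Let $m\geq2$ and $\kappa'=\kappa(m-1,p)$. By symmetry it is enough to bound $\Lambda$ in terms of $\|f_1\|_{U^2}$, and we may assume \eqref{normal}.

We begin by showing that if $g_1,\dots,g_m$ are bounded and $i\geq2$, then
\begin{equation}\label{u3control}
|\Lambda(g_1,\dots,g_m)|^2\leq2\|g_i\|_{U^3}^{2\kappa'}.
\end{equation}
Applying the Cauchy-Schwarz inequality in $x_1$, and then the inductive hypothesis to the square-independent system $L_2,\dots,L_m$, we find that
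\[
|\Lambda(g_1,\dots,g_m)|^2\leq\E_{h:h_1=0}\,\E_x\prod_{l=2}^m(\Delta_{L_l(h)}g_l)(L_l(x))
\leq2\,\E_{h:h_1=0}\|\Delta_{L_i(h)}g_i\|_{U^2}^{\kappa'}.
\]
Since $L_i$ is not a multiple of $L_1$, the element $L_i(h)$ is uniformly distributed in $G$, and \eqref{u3control} follows from H\"older's inequality.

Now let $\eps=|\Lambda(f_1,\dots,f_m)|$, which we may assume is positive. Call a quantity \emph{large} if it is at least $(\eps/2)^C$ for some $C$ depending only on $m$ and $p$. Suppose that $g_1,\dots,g_m$ are bounded, that $|\Lambda(g_1,\dots,g_m)|$ is large, and that $i\geq2$. Define a bounded function $D$, the dual function, by
\[
\ol{D(y)}=\E_{x:L_i(x)=y}\prod_{l\neq i}g_l(L_l(x)).
\]
Then for every function $F$,
\[
\Lambda(g_1,\dots,g_{i-1},F,g_{i+1},\dots,g_m)=\sp{F,D}.
\]
Taking $F=g_i$ shows that $\|D\|_2$ is large. Taking $F=D$ and using \eqref{u3control} gives $\|D\|_2^4\leq2\|D\|_{U^3}^{2\kappa'}$, so $\|D\|_{U^3}$ is large. By Proposition \ref{weakinverse} there is a $K$-structured function $F_i$, with $1/K$ large, such that $|\sp{F_i,D}|$ is large. In other words, $|\Lambda|$ remains large when $g_i$ is replaced by $F_i$.

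Starting from $f_1,\dots,f_m$, we make this replacement for $i=2,\dots,m$ in turn. We end up with $K$-structured functions $F_2,\dots,F_m$ such that both $1/K$ and $|\Lambda(f_1,F_2,\dots,F_m)|$ are large. By Proposition \ref{structuredcase}, $\|f_1\|_{U^2}\geq(\eps/2)^C$ for some $C=C(m,p)\geq1$. This is the theorem, with $\kappa(m,p)=1/C$.
\end{proof}

\section{Remarks}

The prime $p$ affects the exponent $\kappa$ in one place only, namely property (iii) in the proof of Lemma \ref{fewvalues}, where multiplication by $c_{iu}$ is treated as repeated addition. Some such loss is inevitable, since Manners \cite{M1} has shown that the exponent cannot be independent of both $p$ and the coefficients.

We have made no effort to optimize $\kappa$, and for large $m$ the exponent in \cite{M2} is much better than ours. That paper also treats the higher uniformity norms, which we have not considered, and it shows that the Cauchy-Schwarz inequality alone is sufficient. Our proof does not show this: it is by allowing ourselves the counting arguments of Lemmas \ref{sumset} and \ref{fewvalues} that we have been able to keep it short.

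\begin{thebibliography}{99}

\bibitem{Go} W.T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

\bibitem{GGMT} W.T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{GW1} W.T. Gowers and J. Wolf, \emph{The true complexity of a system of linear equations}, Proc. Lond. Math. Soc. (3) \textbf{100} (2010), 155--176.

\bibitem{GW2} W.T. Gowers and J. Wolf, \emph{Linear forms and quadratic uniformity for functions on $\F_p^n$}, arXiv:1002.2209.

\bibitem{GW3} W.T. Gowers and J. Wolf, \emph{Linear forms and higher-degree uniformity for functions on $\F_p^n$}, arXiv:1002.2208.

\bibitem{GT} B. Green and T. Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. (2) \textbf{51} (2008), 73--153.

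\bibitem{HHL} H. Hatami, P. Hatami and S. Lovett, \emph{General systems of linear forms: equidistribution and true complexity}, Adv. Math. \textbf{292} (2016), 446--477.

\bibitem{HL} H. Hatami and S. Lovett, \emph{Higher-order Fourier analysis of $\F_p^n$ and the complexity of systems of linear forms}, Geom. Funct. Anal. \textbf{21} (2011), 1331--1357.

\bibitem{M1} F. Manners, \emph{Good bounds in certain systems of true complexity one}, Discrete Anal. 2018:21, 40 pp.

\bibitem{M2} F. Manners, \emph{True complexity and iterated Cauchy--Schwarz}, arXiv:2109.05731.

\bibitem{Pe} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, arXiv:1903.02592.

\bibitem{Sch} T. Schoen, \emph{New bounds in Balog-Szemer\'edi-Gowers theorem}, Combinatorica \textbf{35} (2015), 695--701.

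\bibitem{Tao} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008), 547--594.

\end{thebibliography}

\end{document}
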